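\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A Lax--Wendroff theorem for Newton--Krylov methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Implicit schemes for conservation laws are usually solved only approximately, often by Newton's method and GMRES. We prove a Lax--Wendroff theorem for the resulting algorithm, for systems in any space dimension. The limit solves $u_t+c(t)\dv f(u)=0$, where $c$ is determined by the values of the GMRES residual polynomials at the point $1$. The number of iterations need not stay bounded if the Jacobians satisfy a resolvent condition, which holds for monotone schemes at every CFL number and for all schemes at small CFL numbers. Then $|1-c|$ decays geometrically with the number of iterations, and an explicit Euler initial guess gives $c=1$. We also prove the Lax--Wendroff theorem for Newton's method conjectured by Linders and Birken, and we show that GMRES is not flux consistent. For every prescribed number of Newton and GMRES iterations, and for arbitrarily small relative tolerances, Newton--GMRES can converge to a shock with the wrong speed.
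\end{abstract}

\section{Introduction}

The Lax--Wendroff theorem \cite{LW} says that the limit of a conservative and consistent scheme is a weak solution. For an implicit scheme, this is a statement about the exact solution of the algebraic equations in each time step. A computation delivers the output of an iterative solver instead, and the theorem does not say what this output converges to.

In \cite{BL}, Birken and Linders studied a fixed number of pseudo-time iterations for scalar problems in one dimension, discretized with the implicit Euler method. They found that the limit solves $u_t+cf(u)_x=0$, with a constant $c$ that in general differs from one. In \cite{LB}, they extended this theorem to systems and to a class of implicit Runge--Kutta (RK) methods, still with a fixed number of iterations and fixed coefficients. They also established local conservation for Krylov methods and, for two-point fluxes, local conservation and flux consistency for Newton's method. Three problems were left open. A Lax--Wendroff theorem for Newton's method was conjectured. None was obtained for Krylov methods, whose coefficients depend on the solution. Finally, it was not decided whether GMRES is flux consistent.

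The consistency of Arnoldi-based methods is also the subject of the note \cite{LBnote}. We have not been able to consult it, and we claim no priority for elementary facts about single Krylov steps. Bender, Izgin, \"Offner and Torlo \cite{BIOT} describe it as a first step, and point out that the existing theorems do not cover iteration counts that grow under refinement. They prove a Lax--Wendroff theorem for Patankar-type methods, another class with solution dependent coefficients. The effect of Newton's method on entropy is studied in \cite{LRB}.

Here we treat all three problems. After fixing the setting in Section~\ref{sec:prelim}, we extend the theorem of \cite{LB} in Section~\ref{sec:general} to solution dependent iterations in several dimensions, without a total variation bound. The conjecture on Newton's method is proved in Section~\ref{sec:newton}, for arbitrary stencils.

The main result is Theorem~\ref{thm:main} in Section~\ref{sec:krylov}, a Lax--Wendroff theorem for Newton--GMRES. It makes no assumption on the GMRES coefficients and allows unbounded iteration counts. It rests on an estimate of the GMRES polynomial at the point $1$, which typically lies in the spectrum. The theorem gives two ways of recovering the correct equation. One may let the number of iterations tend to infinity, however slowly, or one may use the explicit Euler initial guess proposed in \cite{BL,LB}.

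Section~\ref{sec:examples} shows that some such measure is needed. We construct exact discrete shocks that Newton--GMRES transports at the wrong speed, for every choice of iteration counts. We also show that a relative tolerance $\dx^\alpha$ with $\alpha<1$ does not ensure the correct limit.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The domain $\Omega$ is the $d$-dimensional unit torus or $\R^d$. It is divided into cubes of side $\dx$, indexed by $i$. For grid functions we use the norm $\|v\|^2=\dx^d\sum_i|v_i|^2$ and its inner product. The undivided gradient and divergence are
\[
(\nabla v)_i=(v_{i+e_\alpha}-v_i)_{\alpha=1}^d,\qquad
(Dy)_i=\sum_{\alpha=1}^d (y_{\alpha,i}-y_{\alpha,i-e_\alpha}),
\]
so that $D^\top=-\nabla$ and $\|D\|\le2\sqrt d$. Time steps may vary, subject to $\lambda=\lambda_n=\dt_n/\dx\le\Lambda$. We omit the index $n$ when working within one step. The words \emph{bounded} and \emph{uniformly}, and constants denoted by $C$, refer to all grids, time steps and iterations.

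\subsection{Conservation laws and implicit schemes}

Consider the system
\begin{equation}\label{eq:law}
u_t+\dv f(u)=0,\qquad u(x,0)=u_0(x)\in\R^m .
\end{equation}
The numerical flux $F(u)_i$ is a fixed function of the values $u_{i+\sigma}$ with $|\sigma|_\infty\le q$, and equals $f(\bar u)$ when all of them equal $\bar u$. It is Lipschitz continuous for arguments in a closed convex set that contains all states occurring in the computation. Whenever $F'$ appears, $F$ is also assumed to be $C^1$ there.

Let $(\A,b)$ be an RK method with $b^\top\one=1$. Its stage equations are $G(v)=0$, where
\begin{equation}\label{eq:G}
G(v)=v-v^0+\lambda D\bF(v),\qquad v^0=\one\otimes u^n,\qquad \bF(v)=\A F(v).
\end{equation}
Here $F$ is applied to each stage, and $\A$ acts on the stage index. The solver performs $K$ steps
\begin{equation}\label{eq:iter}
v^{j+1}=v^j+\omega_js^j,\qquad r^j=G(v^j),\qquad 0<\omega_j\le1,
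\end{equation}
with increments $s^j$ and damping factors $\omega_j$. The time step is completed by
\begin{equation}\label{eq:update}
u^{n+1}=u^n+\beta^\top(v^K-v^0),\qquad \beta^\top\A=b^\top .
\end{equation}
This is the usual implementation \cite[Section IV.8]{HW}. A vector $\beta$ exists whenever $\A$ is invertible or the method is stiffly accurate. The class treated in \cite{LB} is that with $\beta^\top\one=1$. The one-stage methods $\A=\theta$, $\beta=1/\theta$ include implicit Euler ($\theta=1$) and the implicit midpoint rule ($\theta=\frac12$). From \eqref{eq:G} and \eqref{eq:update},
\begin{equation}\label{eq:step}
u^{n+1}=u^n-\lambda D\,b^\top F(v^K)+\beta^\top r^K,\qquad \beta^\top r^0=\lambda DF(u^n).
\end{equation}

\subsection{The Lax--Wendroff argument}

Take a sequence of grids with $\dx\to0$. We identify $u^n_i$, and other discrete quantities, with functions that are constant on each cell for $t\in[t_n,t_{n+1})$. Sums over $n$ run over $t_n<T$.

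\begin{assumption}\label{ass}\hfill
\begin{enumerate}
\item The numerical solutions are bounded in $L^\infty$ and converge to $u$ in $L^1_{\rm loc}(\Omega\times[0,T])$. Their initial values converge to $u_0$ in $L^1_{\rm loc}(\Omega)$.
\item $\sum_n\dt_n\|\nabla u^n\|\to0$.
\end{enumerate}
\end{assumption}

On the torus, part 2 follows from part 1, because translations are equicontinuous on a convergent sequence in $L^1$. This way of avoiding variation bounds is known; see \cite{Elling,GHL}. On $\R^d$, part 2 holds under the total variation bound used in \cite{LB}, since $\|\nabla u^n\|^2\le C\dx\,\|u^n\|_\infty TV(u^n)$.

\begin{lemma}\label{lem:LW}
Let part 1 of Assumption~\ref{ass} hold. Suppose that
\begin{equation}\label{eq:fluxform}
u^{n+1}=u^n-\lambda_nD\big(c^nF(u^n)+E^n\big),
\end{equation}
where the scalars $c^n$ are bounded and $E^n\to0$ in $L^1_{\rm loc}$. Then, for every weak-$*$ limit point $c\in L^\infty(0,T)$ of the step functions $c^n$, the limit $u$ is a weak solution of
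\begin{equation}\label{eq:mod}
u_t+c(t)\dv f(u)=0,\qquad u(x,0)=u_0(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega\times[0,T))$ have grid values $\varphi^n$. Multiply \eqref{eq:fluxform} by $\varphi^{n+1}$ and sum by parts to get
\[
\ip{\varphi^0}{u^0}+\sum_n\dt_n\Big[\Big\langle\frac{\varphi^{n+1}-\varphi^n}{\dt_n},u^n\Big\rangle+\Big\langle\frac{\nabla\varphi^{n+1}}{\dx},c^nF(u^n)+E^n\Big\rangle\Big]=0 .
\]
The difference quotients of $\varphi$ converge uniformly. Every shift $u^n_{i+\sigma}$ by a fixed number of cells converges to $u$ in $L^1_{\rm loc}$, so $F(u^n)\to f(u)$ in $L^1_{\rm loc}$. This strong convergence allows passage to the limit in the product with $c^n$.
\end{proof}

Weak-$*$ limit points always exist. Given \eqref{eq:mod}, the function $u$ solves \eqref{eq:law} if and only if $(1-c)\dv f(u)=0$. The identity $c^n=1$ is the form that flux consistency \cite{LB} takes when the coefficients depend on the whole solution.

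\section{Iterations with solution dependent coefficients}\label{sec:general}

The following property is all that we need from a solver.

\begin{definition}\label{def:adm}
An increment $s$ is \emph{admissible} for the residual $r$, with \emph{defect} $\gamma\in\R$ and bound $B$, if
\[
s=-(1-\gamma)r+\lambda Dy,\qquad|\gamma|\le B,\qquad\|y\|\le B\|r\|.
\]
\end{definition}

If the number of steps is not bounded, we also ask that the iteration does not diverge:
\begin{equation}\label{eq:nondiv}
\|v^j-v^0\|\le C\|r^0\|,\qquad 0\le j\le K .
\end{equation}

\begin{theorem}\label{thm:general}
Let Assumption~\ref{ass} hold. Let each $s^j$ be admissible for $r^j$, with defect $\gamma_j$ and a uniform bound $B$. Suppose that either
\begin{enumerate}
\item[(a)] $K$ is bounded, or
\item[(b)] $|\gamma_j|\le\bar\gamma$ for a constant $\bar\gamma<1$, and \eqref{eq:nondiv} holds.
\end{enumerate}
Then the scheme has the form \eqref{eq:fluxform} with $|c^n|\le C$ and $\|E^n\|\le C\|\nabla u^n\|$, where
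\begin{equation}\label{eq:c}
c^n=1-\prod_{j=0}^{K-1}\big(1-\omega_j(1-\gamma_j)\big).
\end{equation}
Hence $u$ is a weak solution of \eqref{eq:mod} for every weak-$*$ limit point $c$ of the $c^n$.
\end{theorem}

\begin{proof}
Put $\tilde\gamma_j=1-\omega_j(1-\gamma_j)$. Admissibility gives $\|s^j\|\le C\|r^j\|$, and by \eqref{eq:G},
\[
r^{j+1}=\tilde\gamma_jr^j+\lambda Dw^j,\qquad w^j=\omega_jy^j+\bF(v^{j+1})-\bF(v^j),
\]
with $\|w^j\|\le C\omega_j\|r^j\|$. Therefore
\[
r^K=(1-c^n)r^0+\lambda Dw,\qquad w=\sum_{j<K}\Big(\prod_{l>j}\tilde\gamma_l\Big)w^j .
\]
We claim that $|c^n|\le C$ and $\|w\|+\|v^K-v^0\|\le C\|r^0\|$. In case (a), this follows from $\|r^{j+1}\|\le C\|r^j\|$. In case (b), the Lipschitz continuity of $G$ and \eqref{eq:nondiv} give $\|r^j\|\le C\|r^0\|$. With $\kappa=1-\bar\gamma$ we have $|\tilde\gamma_j|\le1-\kappa\omega_j$, and the claim follows from
\[
\sum_{j<K}\kappa\omega_j\prod_{l>j}(1-\kappa\omega_l)=1-\prod_{l<K}(1-\kappa\omega_l)\le1 .
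\]
Inserting the formula for $r^K$ into \eqref{eq:step} yields \eqref{eq:fluxform} with
\[
E^n=b^\top\big(F(v^K)-F(v^0)\big)-\beta^\top w .
\]
Thus $\|E^n\|\le C\|r^0\|\le C\|\nabla u^n\|$, and Lemma~\ref{lem:LW} applies.
\end{proof}

Theorem~\ref{thm:general} contains the Lax--Wendroff theorems of \cite{BL,LB}. Indeed, a pseudo-time step with an explicit RK method $(\hat a,\hat b)$ and ratio $\mu=\Delta\tau/\dt$ has stages $V_l=v-\mu\sum_{l'<l}\hat a_{ll'}G(V_{l'})$. By induction on $l$,
\[
G(V_l)=\big[(I+\mu\hat a)^{-1}\one\big]_l\,G(v)+\lambda Dw_l,\qquad\|w_l\|\le C\|G(v)\| .
\]
So the increment $-\mu\sum_l\hat b_lG(V_l)$ is admissible with defect $\phi(-\mu)$, where $\phi$ is the stability function.

\section{Newton's method}\label{sec:newton}

A Newton step solves
\begin{equation}\label{eq:lin}
M_js^j=-r^j,\qquad M_j=I+\lambda DJ_j,\qquad J_j=\bF'(v^j).
\end{equation}
The exact solution satisfies $s^j=-r^j-\lambda DJ_js^j$. If $\|M_j^{-1}\|\le C$, it is admissible with defect zero. Theorem~\ref{thm:general} then shows that undamped Newton iterations yield a weak solution of \eqref{eq:law}, provided that $K\ge1$ is bounded or \eqref{eq:nondiv} holds.

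In \cite{LB}, however, a hypothesis is placed only on the Jacobians at constant states. We now prove the conjecture in that form. The Jacobians that actually occur, for instance at shocks, may be arbitrarily ill conditioned.

\begin{theorem}\label{thm:newton}
Let part 1 of Assumption~\ref{ass} hold. Take a bounded number $K\ge1$ of undamped Newton steps, and suppose that all iterates have values in a fixed compact set $\mathcal K$ of states. Suppose that $G'(\one\otimes\bar u)$ is invertible on $\ell^2(\mathbb Z^d)$ for every constant $\bar u\in\mathcal K$ and every $\lambda$ in the closure of the set of mesh ratios. Then $u$ is a weak solution of \eqref{eq:law}.
\end{theorem}

\begin{proof}
At a constant state, $\bar M=G'(\one\otimes\bar u)$ is a convolution. Its symbol is an invertible matrix-valued trigonometric polynomial, which depends continuously on $(\bar u,\lambda)$. By compactness, the inverse symbol is analytic and bounded in a fixed complex strip. Its Fourier coefficients therefore satisfy $|Z_\sigma|\le Ce^{-|\sigma|/C}$. For every bounded grid function $s$, extended periodically in the case of the torus,
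\begin{equation}\label{eq:green}
s_i=\sum_{\sigma\in\mathbb Z^d}Z_\sigma(\bar Ms)_{i-\sigma}.
\end{equation}

Call a family of grid functions \emph{null} if it is bounded in $L^\infty$ and tends to zero in $L^1_{\rm loc}(\Omega\times[0,T])$. We show by induction that $v^j-v^0$ is null, setting $s^j=0$ for $j\ge K$. The case $j=0$ is trivial. If $v^j-v^0$ is null, then so is
\[
e^j_{i,\sigma}=\max_{|\sigma'|_\infty\le q+1}|v^j_{i-\sigma+\sigma'}-v^0_i|
\]
for each fixed $\sigma$, as a function of $i$ and $n$. For $j<K$, apply \eqref{eq:green} to $s^j$ with $\bar u=u_i^n$. We have $\bar Ms^j=-r^j+(\bar M-M_j)s^j$, and $s^j$ is bounded. Hence
\[
|s^j_i|\le C\sum_\sigma e^{-|\sigma|/C}\big(e^0_{i,\sigma}+e^j_{i,\sigma}+\varpi(e^j_{i,\sigma})\big),
\]
where $\varpi$ is a bounded modulus of continuity of $F'$ on the convex hull of $\mathcal K$. Each bracket is null and bounded uniformly in $\sigma$. So $s^j$ is null by dominated convergence, which completes the induction.

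The last Newton step gives $r^K=\lambda Dw$, where
\[
w=\bF(v^K)-\bF(v^{K-1})-J_{K-1}s^{K-1}
\]
is null. By \eqref{eq:step}, the form \eqref{eq:fluxform} holds with $c^n=1$ and with the null remainder $E^n=b^\top(F(v^K)-F(v^0))-\beta^\top w$. Now use Lemma~\ref{lem:LW}.
\end{proof}

The invertibility hypothesis holds for every $\lambda$ if the symbol of $DF'(\bar u)$ has its eigenvalues in the closed right half-plane and $I+z\A$ is invertible for $\re z\ge0$.

\section{Krylov subspace methods}\label{sec:krylov}

We now solve \eqref{eq:lin} inexactly. In this section $J_j$ may be any uniformly bounded linear operator, so frozen and approximate Jacobians are included. We drop the index $j$ for the moment.

A Krylov method started from zero returns $s=-Q(M)r$, with residual polynomial $p(z)=1-zQ(z)$. Writing $Q(z)=Q(1)+(z-1)\tilde Q(z)$ gives
\[
s=-(1-p(1))r-\lambda DJ\tilde Q(M)r .
\]
Thus Theorem~\ref{thm:general} applies, with defect $p(1)$, to every Krylov method whose polynomials have bounded degrees and coefficients. For GMRES, we want to assume neither.

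\subsection{The GMRES polynomial at the point one}

After $k$ iterations, GMRES \cite{SS} has the residual $r_k=r+Ms=p(M)r$. It is characterized by $\deg p\le k$, $p(0)=1$ and
\[
r_k\perp W:=\mathrm{span}\{Mr,\dots,M^kr\}.
\]
The description of the zeros of $p$ in the next lemma is the classical one by harmonic Ritz values \cite{Freund}. Frommer and Gl\"assner \cite{FG} used these zeros to control $p$ at a shifted point, for positive real matrices. Jacobians at shocks need not be positive real, and we must control a vector remainder as well. Our estimate was suggested by Widom's observation that an extremal polynomial has only boundedly many zeros far from the underlying set \cite{Widom}.

\begin{lemma}\label{lem:gmres}
Let $M$ be a bounded invertible operator on a real Hilbert space, and let $S=I-M^{-1}$. Suppose that the spectrum of $S$ lies in $|\tau|<R$, and that $\|(S-\tau)^{-1}\|\le C_*$ for $|\tau|=R$. Then for every $r$ and $k\ge1$,
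\begin{equation}\label{eq:split}
r_k=\gamma r+(M-I)\psi,\qquad|\gamma|\le C_*R^{k+1},\qquad\|M\psi\|\le2C_*^2R^{k+1}\|r\|.
\end{equation}
If $r_k=0$, one may take $\gamma=0$ and $\psi=0$. Otherwise one may take $\gamma=p(1)$, and
\begin{equation}\label{eq:zeros}
p(z)=\prod_{l=1}^k(1-z+\tau_lz)
\end{equation}
with all $\tau_l$ in the numerical range of $S$.
\end{lemma}

\begin{proof}
Assume $r_k\ne0$. Complexify the space, with the inner product linear in its first argument. Put
\[
\xi=M^kr,\qquad e=\frac{r_k}{\|r_k\|},\qquad\chi(\tau)=(1-\tau)^kp\Big(\frac1{1-\tau}\Big).
\]
Since $p(0)=1$, the polynomial $\chi$ has degree $k$ and can be written as $\prod_l(\tau_l-\tau)$. This gives \eqref{eq:zeros} and $\chi(0)=p(1)$. Since $M^{-1}=I-S$,
\[
r=(I-S)^k\xi,\qquad r_k=\chi(S)\xi,\qquad W=\{\pi(S)\xi:\deg\pi<k\}.
\]
For each $l$ we have $r_k=(S-\tau_l)w$ with $0\ne w\in W$. As $r_k\perp w$, it follows that $\tau_l=\ip{Sw}{w}/\|w\|^2$.

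For $|\tau|\ge R$, write $X=X(\tau)=(S-\tau)^{-1}$ and define
\[
g(\tau)=\frac{\ip{X\xi}{e}}{\|r_k\|},\qquad x(\tau)=X\big[(1-\tau)^kr_k-\chi(\tau)r\big].
\]
The square bracket equals $[(1-\tau)^k\chi(S)-\chi(\tau)(I-S)^k]\xi$. As a polynomial in $S$, the operator here has degree at most $k$ and vanishes at $S=\tau$. Hence $x$ extends to a polynomial in $\tau$ with values in $W$, and $Sx(0)=r_k-p(1)r$. Since $SM=M-I$, the identity in \eqref{eq:split} holds with $\psi=M^{-1}x(0)$.

If $\deg\pi\le k$, then $X(\pi(S)-\pi(\tau))\xi$ lies in $W$ and is orthogonal to $e$. Using this for $\pi=\chi$ and for $\pi(\tau)=(1-\tau)^k$, we obtain
\begin{equation}\label{eq:two}
\chi(\tau)g(\tau)=\ip{Xe}{e},\qquad(1-\tau)^k\|r_k\|\,g(\tau)=\ip{Xr}{e}.
\end{equation}
Consequently $g(\tau)x(\tau)=\ip{Xr}{e}Xe-\ip{Xe}{e}Xr$, and
\begin{equation}\label{eq:circle}
|g|\,|\chi|\le C_*,\qquad|g|\,\|x\|\le2C_*^2\|r\|\qquad\text{on }|\tau|=R.
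\end{equation}

The function $\tau^{k+1}g(\tau)$ is analytic for $|\tau|\ge R$. By the first identity in \eqref{eq:two}, it has a limit of modulus one at infinity. Jensen's inequality in the exterior of the circle shows that the mean of $\log|g|$ over $|\tau|=R$ is at least $-(k+1)\log R$. Inside the circle, $\log|\chi|$ and $\log\|x\|$ are subharmonic, so their values at $0$ are at most their means over the circle. Taking logarithms in \eqref{eq:circle} and averaging gives
\[
|\chi(0)|\le C_*R^{k+1},\qquad\|x(0)\|\le2C_*^2R^{k+1}\|r\|.\qedhere
\]
\end{proof}

\subsection{Stable Jacobians}

Lemma~\ref{lem:gmres} is uniform in $k$ when $R\le1$. The following condition ensures this.

\begin{definition}
The operators $M_j$ are \emph{uniformly stable} if $\|(M_j-z)^{-1}\|\le C_0$ for all complex $z$ with $\re z\le\frac12$.
\end{definition}

\begin{lemma}\label{lem:stable}
If the $M_j$ are uniformly stable, then Lemma~\ref{lem:gmres} applies to them with uniform constants $R<1$ and $C_*\ge1$. Uniform stability holds in each of the following cases.
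\begin{enumerate}
\item $\ip{M_jv}{v}\ge(\frac12+\delta)\|v\|^2$ for a fixed $\delta>0$. This is true for every scheme when $\Lambda$ is small enough.
\item The equation is scalar, $\A=\theta>0$, $J_j=\bF'(v^j)$, and the flux is monotone, meaning that $(DF(v))_i$ is nonincreasing in $v_{i'}$ for $i'\ne i$. Here $\Lambda$ and $d$ are arbitrary.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\tau|\ge1$ and $\tau\ne1$. Then $z=1/(1-\tau)$ satisfies $\re z\le\frac12$, and
\[
(S-\tau)^{-1}=zM(M-z)^{-1}=M\big(M(M-z)^{-1}-I\big).
\]
Also $(S-1)^{-1}=-M$. Since $\|M\|$ is bounded, the resolvent of $S$ is bounded on $|\tau|\ge1$ by a uniform constant $C_1\ge1$. By a Neumann series, we may take $R=1-1/(2C_1)$ and $C_*=2C_1$.

In case 1 we may take $C_0=1/\delta$. In case 2, the matrix $M-I$ has bounded entries, nonpositive off-diagonal entries and zero column sums. Let $\kappa>0$ be a uniform bound for its diagonal, and put $H=\kappa I-(M-I)$. Then $H^l$ is nonnegative with column sums $\kappa^l$, and it has at most $n_l=(2l(q+1)+1)^d$ nonzero entries in each row. The Schur test gives $\|H^l\|\le\sqrt{n_l}\,\kappa^l$. Now $M-z=(1+\kappa-z)I-H$, and $|1+\kappa-z|\ge\kappa+\frac12$ for $\re z\le\frac12$. Hence
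\[
\|(M-z)^{-1}\|\le\sum_{l\ge0}\frac{\sqrt{n_l}\,\kappa^l}{(\kappa+\frac12)^{l+1}}<\infty.\qedhere
\]
\end{proof}

For monotone schemes, and for small $\Lambda$, the same bounds apply to the mean of $G'$ along a segment. In these cases \eqref{eq:nondiv} holds whenever $\|r^j\|\le\|r^0\|$, as a line search ensures.

\begin{remark}
The value $\frac12$ cannot be lowered. Let $M$ be diagonal with $k+1$ distinct eigenvalues close to some $\mu\in(0,\frac12)$, and let $r=\one$. Then all $\tau_l$ are close to $1-1/\mu<-1$, so $|p(1)|$ is exponentially large in $k$.
\end{remark}

\subsection{Newton--GMRES}

In Newton step $j$ we perform $k_j$ GMRES iterations, starting from zero unless stated otherwise. The numbers $K$ and $k_j$ may be chosen by any stopping rule. Let $N_n=\sum_jk_j$ be the total count in time step $n$. For uniformly stable Jacobians, put $\rho=R^{1/3}<1$ and fix an integer $k_*\ge1$ with $C_*\rho^{k_*}\le1$.

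\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold for the Newton--GMRES solutions, together with one of the following.
\begin{enumerate}
\item[(A)] $\|M_j^{-1}\|$, $K$ and the $k_j$ are bounded.
\item[(B)] The $M_j$ are uniformly stable and $K$ is bounded. The $k_j$ are arbitrary.
\item[(C)] The $M_j$ are uniformly stable, $k_j\ge k_*$, and \eqref{eq:nondiv} holds. The number $K$ is arbitrary.
\end{enumerate}
Restarts are allowed, in cases (B) and (C) with restart length at least $k_*$. Let $\gamma_j$ be the value at $1$ of the residual polynomial of the $j$th linear solve, or zero if that solve is exact. Then:
\begin{enumerate}
\item The numbers $c^n$ in \eqref{eq:c} are bounded, and $u$ is a weak solution of \eqref{eq:mod} for each of their weak-$*$ limit points $c$.
\item In cases (B) and (C) without damping, $|1-c^n|\le C\rho^{N_n}$. In particular, $u$ is a weak solution of \eqref{eq:law} if $\min_nN_n\to\infty$, however slowly.
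\item If the first Newton step is undamped and its GMRES iteration starts from $-r^0$, then $u$ is a weak solution of \eqref{eq:law}. If, in addition, every linear solve starts from $-r^j$, then the condition $k_j\ge k_*$ in (C) can be dropped.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider one linear solve, with initial residual $r$ and final residual $\hat r=r+Ms$. Apply Lemma~\ref{lem:gmres} to each restart cycle. In case (A) use $R=2+\sup\|M_j^{-1}\|$ and $C_*=1$. Otherwise use the constants of Lemma~\ref{lem:stable}. If cycle $l$ yields $\gamma^{(l)}$ and $\psi^{(l)}$, then
\[
\hat r=\gamma r+(M-I)\psi,\qquad\gamma=\prod_l\gamma^{(l)},\qquad\psi=\sum_l\Big(\prod_{l'>l}\gamma^{(l')}\Big)\psi^{(l)} .
\]
GMRES never increases the residual, so $\|\psi^{(l)}\|\le C\|r\|$.

In case (A) there are boundedly many cycles, and thus $|\gamma|\le C$ and $\|\psi\|\le C\|r\|$. In cases (B) and (C), a cycle of length $k$ has $|\gamma^{(l)}|\le C_*\rho^{3k}$. This is at most $\rho^{2k}$ for every cycle except possibly the last. Summing a geometric series gives $\|\psi\|\le C\|r\|$ again. Moreover,
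\begin{equation}\label{eq:rate}
|\gamma_j|\le C_*\rho^{2k_j},\qquad\text{and hence}\qquad|\gamma_j|\le\rho^{k_j}\quad\text{if }k_j\ge k_* .
\end{equation}

In all cases $\|s\|\le2\|M^{-1}\|\,\|r\|$. Substituting $M=I+\lambda DJ$ in $r+Ms=\gamma r+(M-I)\psi$ gives
\[
s=-(1-\gamma)r+\lambda DJ(\psi-s).
\]
So $s$ is admissible with defect $\gamma$ and a uniform bound. Statement 1 follows from Theorem~\ref{thm:general}, using (a) in cases (A) and (B), and (b) with $\bar\gamma=\rho$ in case (C). Without damping, $1-c^n=\prod_j\gamma_j$, so statement 2 follows from \eqref{eq:rate}.

A solve that starts from $-r$ returns $s=-r+s'$, where $s'$ is the result of a solve from zero with residual $r'=r-Mr=-\lambda DJr$. We have just shown that $s'=-(1-\gamma')r'+\lambda Dy'$, with $|\gamma'|\le C$ and $\|y'\|\le C\|r\|$. Hence
\[
s=-r+\lambda D\big((1-\gamma')Jr+y'\big)
\]
is admissible with defect zero. For $j=0$, this makes the product in \eqref{eq:c} vanish. If it holds for all $j$, then (b) applies with $\bar\gamma=0$. This proves statement 3.
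\end{proof}

\section{Failure of flux consistency}\label{sec:examples}

In this section $d=m=1$ and $\A=\theta$. Newton's method is undamped and uses exact Jacobians, and GMRES starts from zero. Except in Section~\ref{sec:tol}, we take $\Omega=\R$ and the upwind flux $F(u)_i=f(u_i)$. We write $e_i$ for the unit vector of cell $i$.

\subsection{One Newton step with one GMRES iteration}

The experiments in \cite{LB} were inconclusive for $K=k_0=1$. Consider Burgers' flux $f(u)=u^2/2$, implicit Euler and $\lambda=1$. Let $u_i^n=4$ for $i\le0$ and $u_i^n=1$ for $i\ge1$. Then $r=-\frac{15}2e_1$ and $Me_1=2e_1-e_2$, so
\[
s=-\frac{\ip{r}{Mr}}{\|Mr\|^2}\,r=-\frac25r=3e_1 .
\]
The jump advances by exactly one cell in each step. It therefore moves at speed $1$ on every grid, while the Rankine--Hugoniot speed is $\frac52$.

\subsection{Arbitrary iteration counts}

The same failure occurs when the solver converges rapidly. Put $a=1/100$. Fix a smooth, convex, increasing Lipschitz function $f$ with
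\[
f(u)=au\quad\text{for }u\le\tfrac9{10},\qquad f(1)=1 .
\]
The jump from $1$ to $0$ is an entropy shock with speed $1$. The upwind scheme is monotone, so its Jacobians are uniformly stable.

\begin{theorem}\label{thm:wave}
Let $K\ge1$ and $k_0,\dots,k_{K-1}\ge1$ be arbitrary, and put $N=\sum_jk_j$. Let $\theta=\frac12$, or let $\theta=1$ and $K=1$. There are a mesh ratio $\lambda\in(1,\frac{10}9]$ and data with
\[
u_i^0=1\quad(i\le0),\qquad|u_i^0|\le3^{-i}\quad(i\ge1),
\]
for which Newton--GMRES produces $u_i^{n+1}=u_{i-1}^n$ for all $n$. The numerical solutions have bounded total variation and satisfy Assumption~\ref{ass}. Their limit is a jump from $1$ to $0$ with speed $c=1/\lambda<1$, which is not a weak solution.

If $\theta=\frac12$, then $\|r^K\|\le10^{-N}\|r^0\|$ in every time step. If $K=1$, then $1-c\ge C^{-N}$ with an absolute constant $C$.
\end{theorem}

\begin{proof}
Identify the values of a grid function in the cells $i\ge1$ with the power series $\sum_{i\ge1}v_i\zeta^{i-1}$. Up to the factor $\sqrt{\dx}$, the grid norm is then the norm of the Hardy space $H^2$, that is, the $L^2$ norm on $|\zeta|=1$.

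Call $v$ \emph{regular} if $v_i=1$ for $i\le0$ and $v_i<\frac9{10}$ for $i\ge1$. If $u^n$ and $v$ are regular, then $G(v)$ is supported in $i\ge1$ and is affine in $v$. On functions supported in $i\ge1$, its Jacobian is multiplication by
\[
\mu(\zeta)=1+\nu(1-\zeta),\qquad\nu=\theta\lambda a .
\]
We construct a profile for each candidate residual polynomial, and then find a polynomial that GMRES reproduces.

\emph{Step 1: the profile.} Let $\mathcal P$ be the set of real polynomials $P$ of degree at most $N$ with $P(0)=1$ and $|P(z)|\le\frac1{10}$ for $|z-1|\le\frac1{20}$. This set is compact and convex, and it contains $(1-z)^N$. For $P\in\mathcal P$, define
\[
Q(z)=\frac{1-P(z)}z,\qquad\lambda=\frac1{1-P(1)}\le\frac{10}9,\qquad h(\zeta)=\lambda Q(\mu(\zeta)).
\]
Then $\nu\le\frac1{90}$ and $h(1)=1$. For $|\zeta|\le3$ we have $|\mu-1|\le\frac1{20}$, and therefore
\[
|h-1|=\frac{|1-\mu-P(\mu)+\mu P(1)|}{|\mu|\,(1-P(1))}\le\frac{0.05+0.1+0.105}{0.95\cdot0.9}<0.3 .
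\]
The functions
\[
U=\frac{1-h}{(1-\zeta)(1-ah)},\qquad r=-\frac{\theta\lambda(1-a)}{1-ah}
\]
are analytic in $|\zeta|\le3$. There they satisfy $|U|\le\frac15$, by the maximum principle, and $|r|\le\frac65\theta$. Let $u^0$ equal $1$ for $i\le0$ and have the series $U$ for $i\ge1$. Cauchy's estimates give $|u_i^0|\le3^{-i}$ for $i\ge1$, so $u^0$ is regular. Direct substitution shows that
\begin{equation}\label{eq:wave}
r^0=\theta\lambda\big(a(1-\zeta)U-1\big)=r,\qquad U-\theta^{-1}Q(\mu)r=1+\zeta U .
\end{equation}

\emph{Step 2: the fixed point.} Run $K$ cycles of GMRES, of lengths $k_j$, for multiplication by $\mu$ on $H^2$, with initial residual $r$. Let $P_j$ be the product of the first $j$ residual polynomials. Since $\mu$ is nonconstant and $r\ne0$, no residual vanishes and all Krylov vectors of a cycle are linearly independent. Thus $P_K$ depends continuously on $P$.

The operator $S$ is multiplication by $1-1/\mu$. On the unit circle, $|\mu|\ge1$ and
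\begin{equation}\label{eq:sym}
\Big|1-\frac1\mu\Big|\le2\nu\le\frac1{45},\qquad\re\Big(1-\frac1\mu\Big)=\Big(1+\frac1{2\nu}\Big)\Big|1-\frac1\mu\Big|^2 .
\end{equation}
So the numbers $\tau_l$ in \eqref{eq:zeros} satisfy $|\tau_l|\le\frac1{45}$ and $\re\tau_l>0$. For $|z-1|\le\frac1{20}$, each factor in \eqref{eq:zeros} has modulus at most $\frac1{20}+\frac{21}{20}\cdot\frac1{45}<\frac1{10}$. Hence $P_K\in\mathcal P$, and Brouwer's theorem gives a polynomial $P$ with $P_K=P$.

The nonreal $\tau_l$ occur in conjugate pairs and the real ones are positive. Therefore $P(1)=\prod\tau_l>0$, the product being taken over all cycles, and $\lambda>1$.

\emph{Step 3: the nonlinear iteration.} The iterates of Step 2 are $U-(1-P_j(\mu))r/\mu$. For $\theta=\frac12$, their coefficients are bounded by $\frac15+\frac{11}{10}\cdot\frac35<\frac9{10}$, so they are all regular. By induction they coincide with the Newton--GMRES iterates, and $r^K=P(\mu)r$ has norm at most $10^{-N}\|r\|$. For $\theta=1$ and $K=1$, only the residual and Jacobian at $u^0$ are used, so the iterates coincide in this case too.

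By \eqref{eq:update} and \eqref{eq:wave}, $u^1$ has the series $1+\zeta U$. This means that $u^1_i=u^0_{i-1}$. Translation invariance gives the same for all $n$, and the statements about the limit follow.

\emph{Step 4: the lower bound.} Let $K=1$ and $\gamma=P(1)=1-c$. Define the polynomial $\pi$, of degree less than $N$, by $\nu(1-\zeta)\pi=P(\mu)-\gamma$. Then $x=\mu\pi r$ lies in $W$, and $Sx=P(\mu)r-\gamma r$. From \eqref{eq:sym} and $P(\mu)r\perp x$,
\[
\|Sx\|^2\le2\nu\ip{Sx}{x}\le2\nu\gamma\|r\|\,\|x\| .
\]
The coefficients of $\pi$ are partial sums of those of $(1-\zeta)\pi$, so $\|\pi\|\le N\|(1-\zeta)\pi\|$. On the unit circle, $|\mu|$ and $|r|$ lie between positive absolute constants. Hence $\nu\|x\|\le CN\|Sx\|$. It follows that $\|Sx\|\le CN\gamma\|r\|$, and then $\|P(\mu)\|_{H^2}\le CN\gamma$.

On the other hand, $P(\mu(\zeta))=1$ at $\zeta=1+1/\nu\le201$. By the Cauchy--Schwarz inequality, $\|P(\mu)\|_{H^2}\ge201^{-N}/\sqrt{N+1}$. Together these bounds give $\gamma\ge C^{-N}$.
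\end{proof}

The geometric rate in Theorem~\ref{thm:main} is therefore optimal up to the value of $\rho$. For $\theta=\frac12$, the residual history is strictly decreasing and is the same in every time step. The same solution is thus obtained by stopping Newton's method at the relative tolerance $\|r^K\|/\|r^0\|\le10^{-N}$. Wrong limits occur for arbitrarily small fixed relative tolerances.

\subsection{Short restart cycles}

The next result covers implicit Euler with any number of Newton steps. It also shows that a condition such as $k_j\ge k_*$ is needed in statement 2 of Theorem~\ref{thm:main}, case (C).

\begin{proposition}
Let $f(u)=\max(u,0)$, $\theta=1$ and $k\ge1$. For every sufficiently large $\lambda$, there is a monotone discrete jump from $1$ to $-1$, with $k$ intermediate values, at which GMRES with at most $k$ iterations returns $s=0$. The jump therefore stands still for any number of Newton steps and restarts, although its Rankine--Hugoniot speed is $\frac12$.
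\end{proposition}

\begin{proof}
Let $x\in\R^{k+1}$ have positive entries with sum one. Put $u_i=1$ for $i\le0$, $u_i=\sum_{l>i}x_l$ for $1\le i\le k$, and $u_i=-1$ for $i>k$. The flux is smooth near all these values. The residual is $-\lambda x$, supported in the cells $1,\dots,k+1$. On these cells $M=I+\lambda H$, where $He_i=e_i-e_{i+1}$ for $i\le k$ and $He_{k+1}=0$.

Consider the scale invariant map
\[
\Phi(x)=\big(\ip{x}{H^jx}/\ip xx\big)_{j=1}^k .
\]
Since $\one^\top H=0$, we have $\Phi(\one)=0$, and the rows of $\Phi'(\one)$ are nonzero multiples of the vectors $H^j\one$. These are linearly independent, because the last nonzero entry among the first $k$ entries of $H^j\one$ is in position $j$. So $\Phi$ maps every neighbourhood of $\one$ onto a neighbourhood of $0$.

For large $\lambda$ we can thus choose a positive $x$ with $\Phi(x)_j=(-1/\lambda)^j$ for $1\le j\le k$. The binomial theorem then gives $\ip x{M^jx}=0$ for $1\le j\le k$. Hence $r\perp W$ and $s=0$.
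\end{proof}

\subsection{Tolerances that shrink with the grid}\label{sec:tol}

If $\|r^K\|\le C\dx\|r^0\|$, then $\sum_n\|r^K\|\to0$ by Assumption~\ref{ass}, and the residual term in \eqref{eq:step} disappears in the limit. No smaller power of $\dx$ suffices, even for a linear problem with a smooth solution. The numerical data below converge uniformly, but their total variation is unbounded.

\begin{proposition}
Let $0<\alpha<1$. For $u_t+u_x=0$ on the torus with $u_0=\sin2\pi x$, there are computations that satisfy Assumption~\ref{ass}, in which GMRES is stopped at the relative tolerance $\dx^\alpha$, and whose limit is $\sin2\pi(x-t/2)$.
\end{proposition}

\begin{proof}
Use the central flux, $\theta=\frac12$, $\lambda=2$ and $K=1$, with $1/\dx$ divisible by four. The symbol of $M$ at frequency $\vartheta$ is $1+\mathrm i\sin\vartheta$, and $r^0=(M-I)u^n$. Choose $0<\varepsilon<\min(\frac12,1-\alpha)$ and
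\[
u_i^0=\sin(2\pi i\dx)+\dx^\varepsilon\cos(\pi i/2).
\]
The solution remains a sum of a slow and a fast Fourier mode, with amplitudes $Y_n$ and $X_n$. Suppose that both are within a factor two of their initial values. Then GMRES minimizes
\[
|p(1+\mathrm i)|^2+\kappa\,|p(1+\mathrm i\sin2\pi\dx)|^2,\qquad\kappa=\frac{Y_n^2\sin^22\pi\dx}{X_n^2}=O(\dx^{2-2\varepsilon}).
\]
In degree one, the first term is at least $\frac12$. In degree two, it vanishes for $p_*(z)=1-z+z^2/2$, so the relative residual is $O(\dx^{1-\varepsilon})$. On fine grids GMRES therefore stops after exactly two iterations. Its normal equations are an $O(\kappa)$ perturbation of a fixed nonsingular system, so $p=p_*+O(\kappa)$.

A time step multiplies a mode with eigenvalue $\mu$ by $1-2(\mu-1)(1-p(\mu))/\mu$. For the fast mode, this factor has modulus $1+O(\kappa)$. For the slow mode, it equals $e^{-\mathrm i\pi\dt}+O(\dx^2+\kappa\dx)$, because $p_*(1)=\frac12$. Since $\kappa=o(\dx)$, induction over the $O(1/\dx)$ time steps shows that both amplitudes change only by factors $1+o(1)$. The solution converges uniformly to $\sin2\pi(x-t/2)$.
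\end{proof}

\section{Conclusions}

Newton's method with exact linear solves obeys the Lax--Wendroff theorem. Newton--GMRES obeys it up to a scalar factor $c(t)$ in front of the flux. For uniformly stable Jacobians, this remains true for unbounded iteration counts, and the error in $c$ is geometrically small in the count. No fixed count and no fixed relative tolerance removes this error in general. The explicit Euler initial guess removes it exactly.

As in every theorem of Lax--Wendroff type, convergence of the numerical solutions is a hypothesis. Uniform stability has been proved here for monotone scalar schemes with one-stage methods, and for all schemes at small CFL numbers. For nonlinear systems at large CFL numbers it remains an assumption. Entropy inequalities, preconditioning and finite difference approximations of Jacobian products have not been treated.

\end{document}
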